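\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Self-Accelerating Matter Waves with the Fewest Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal self-accelerating matter wave contains infinitely many atoms. Here we construct exact normalizable solutions for an interacting condensate in a time dependent harmonic trap that follow the ideal wave for any prescribed time and to any prescribed accuracy. For attraction, and for repulsion below a critical strength, we prove that they use the fewest atoms possible to leading order for long times and high accuracy, and we find this number in closed form. The same number is needed even if only the density in an arbitrarily small part of one lobe is to be reproduced. Above the critical repulsion, no number of atoms gives arbitrarily high accuracy.
\end{abstract}
\maketitle

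\section{Introduction}

Berry and Balazs found that a free quantum wave with an Airy profile keeps its shape while it moves with constant acceleration \cite{berry}. Such a wave has infinite norm, so an experiment can only approximate it. The observation of Airy beams of light \cite{siv2} and of electrons \cite{electron} followed the discovery of an exact finite-norm solution that imitates the ideal wave for a limited time \cite{siv1}. The choice of aperture for linear beams has since been studied in detail \cite{gouts,sanz,review}. With a cubic nonlinearity, the Airy profile is replaced by a solution of the second Painlev\'e equation \cite{tajiri,giannini,kaminer,lotti}, which also describes weakly nonlinear caustics \cite{haberman}. These waves have infinite norm too. Truncated nonlinear beams have been examined mainly by simulation and experiment, and they shed solitons or break up under strong self-focusing \cite{kaminer,pana}.

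Self-accelerating Bose--Einstein condensates were proposed in Ref.~\cite{efremidis}. Yuce \cite{yuce} obtained such waves in a time dependent harmonic trap, derived their trajectory, and found numerically that the profile becomes singular at a critical repulsion. Related solutions appear in Refs.~\cite{suslov,mahalov}. The waves of Ref.~\cite{yuce} are not normalizable, and their truncation is discussed there by analogy with linear optics. As far as we know, there has been neither a controlled finite version of the interacting wave nor a lower bound on the number of atoms that it requires. In this paper we obtain both, and we show that they match. The construction uses the inverse scattering method \cite{zs,ft,bc} and the integral equation for Painlev\'e II due to Ablowitz and Segur \cite{as}. The lower bound uses the transmission coefficient at complex wave number as a conserved quantity, as in Refs.~\cite{kvz,kt}. The main new step is to bound this quantity sharply from the density in a small region of space and time, with no information about the condensate elsewhere.

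\section{Normalizable Self Accelerating Waves}

We describe the condensate by the one dimensional Gross--Pitaevskii (GP) equation
\begin{equation}\label{gp}
i\hbar\,\partial_t\psi=\left(-\frac{\hbar^2}{2m}\partial_X^2+\frac{m\omega^2(t)}{2}X^2+g(t)|\psi|^2\right)\psi .
\end{equation}
As in Ref.~\cite{yuce}, the scale factor $L(t)$ and the interaction strength obey
\begin{equation}\label{scale}
\ddot L+\omega^2(t)L=0,\qquad L(0)=1,\qquad g(t)=g_0/L(t).
\end{equation}
This includes a free condensate with constant $g$. We allow both signs $\sigma={\rm sgn}\,g_0=\pm1$ and consider times before the first zero of $L$. Given an acceleration $a_0>0$, put $\ell=(\hbar^2/2m^2a_0)^{1/3}$. The lens transformation \cite{suslov}
\begin{equation}\label{lens}
\psi=\frac{\hbar\,e^{im\dot LX^2/2\hbar L}}{\ell\sqrt{m|g_0|L}}\;u(x,\tau),\qquad
x=\frac{X}{\ell L},\qquad \tau=\frac{\hbar}{2m\ell^2}\int_0^t\frac{dt'}{L^2(t')}
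\end{equation}
turns Eq.~(\ref{gp}) into
\begin{equation}\label{nls}
iu_\tau+u_{xx}=2\sigma|u|^2u .
\end{equation}
The number of atoms is $N=\hbar^2M/(m|g_0|\ell)$, where $M=\int|u|^2dx$. In the accelerating frame we write $u=e^{i\Theta}w(s,\tau)$, with $s=x-\tau^2$ and $\Theta=\tau x-2\tau^3/3$. Then
\begin{equation}\label{frame}
iw_\tau+w_{ss}=(s+2\sigma|w|^2)w .
\end{equation}
The ideal self-accelerating wave is $U=e^{i\Theta}q(s)$, where
\begin{equation}\label{p2}
q''=sq+2\sigma q^3,\qquad q(s)\sim\kappa\,{\rm Ai}(s)\quad(s\to+\infty),\qquad\kappa>0 .
\end{equation}
It moves along $X_c=\ell L\tau^2$, which solves the equation $\ddot X_c+\omega^2X_c=a_0/L^3$ of Ref.~\cite{yuce}. The other solutions of that equation correspond to translations and boosts of $u$. If the initial wave has the tail $|\psi|\sim\lambda\,{\rm Ai}(X/\ell)$, then
\begin{equation}\label{gc}
\sigma\kappa^2=\frac{g_0}{g_c},\qquad g_c=\frac{\hbar^2}{m\ell^2\lambda^2}.
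\end{equation}
It is known that Eq.~(\ref{p2}) determines a unique meromorphic function, which is free of real poles exactly when $\sigma\kappa^2\le1$ \cite{as,hm,dlmf}. In the notation of Ref.~\cite{yuce}, the critical value is therefore $G_c=2\lambda^{-2}(2m^2a_0/\hbar^2)^{2/3}$, which corrects the expression printed there.

Let us now say what it means to follow the ideal wave. Fix a compact interval $W$ of positive length that contains no pole of $q$. This window may cover many lobes or a tiny part of one. A finite-energy solution $u\in C(\mathbb R;H^1(\mathbb R))$ of Eq.~(\ref{nls}) has \emph{accuracy $\delta$} at time $\tau$ if
\begin{equation}\label{acc}
\int_W\left(\Delta^2+\Delta_s^2\right)ds\le\delta^2,\qquad \Delta=|w(s,\tau)|^2-q^2(s).
\end{equation}
This condition involves only the density in $W$. The phase, and the wave outside $W$, are unrestricted. Let $M_{\min}(T,\delta)$ be the infimum of $M$ over all solutions with accuracy $\delta$ throughout $0\le\tau\le T$, and put
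\begin{equation}
\mu_*=-\sigma\ln(1-\sigma\kappa^2),
\end{equation}
with $\mu_*=\infty$ at $g_0=g_c$. Throughout, $0<\delta\le1/2$, and $C$ denotes constants that do not depend on $T$ or $\delta$. We shall prove four statements.
\begin{itemize}
\item[(i)] If $g_0<g_c$, then for all $T>0$ and all $\delta$,
\[
M_{\min}(T,\delta)\le\frac{\mu_*}{2\pi}\,T+C\sqrt{\ln(1/\delta)} .
\]
\item[(ii)] If $g_0=g_c$, then for all $T>0$ and all $\delta$,
\[
M_{\min}(T,\delta)\le\frac{\ln(C/\delta)}{2\pi}\left(T+\sqrt{8\ln(C/\delta)}\right).
\]
\item[(iii)] If $g_0\le g_c$, then for every $c<\mu_*/2\pi$ there is a $\delta>0$ such that
\[
M_{\min}(T,\delta)\ge cT\qquad\text{for all }T>0 .
\]
\item[(iv)] If $g_0>g_c$, then for every $T>0$ there is a $\delta>0$ such that no finite-energy solution has accuracy $\delta$ throughout $0\le\tau\le T$.
\end{itemize}

We discuss the consequences before giving the proofs. For $g_0<g_c$, statements (i) and (iii) give $M_{\min}/T\to\mu_*/2\pi$ whenever $\delta\to0$ and $T/\sqrt{\ln(1/\delta)}\to\infty$. In this limit, the least number of atoms that sustains the wave up to the laboratory time $t$ is
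\begin{equation}\label{main}
N_{\min}\simeq-\frac{\hbar a_0}{2\pi g_0}\,\ln\left(1-\frac{g_0}{g_c}\right)\int_0^t\frac{dt'}{L^2(t')} .
\end{equation}
The window does not appear in this formula. At $g_0=g_c$ the wave can still be realized, but the number of atoms per unit of $\tau$ diverges as $\delta\to0$. For $g_0>g_c$, one might hope to cut out the singularity and reproduce a smooth part of the profile as closely as desired. Statement (iv) rules this out, however short the time.

The trap enters Eq.~(\ref{main}) only through the integral. For a free condensate with $L=1$, the integral equals $t$. In a static trap with $L=\cos\omega_0t$, it equals $\tan(\omega_0t)/\omega_0$, so no finite condensate follows the wave accurately for a full quarter period. If $L$ has no zero, then for $g_0\le g_c$ every accuracy can be maintained \emph{for all time} with finitely many atoms if and only if $\int_0^\infty L^{-2}dt<\infty$. An example is the inverted trap $\omega^2=-\omega_0^2$ with $L=e^{\omega_0t}$, where the integral is $1/2\omega_0$.

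\medskip
\emph{Exact solutions.} We first recall the Marchenko construction and derive the identities that we need. Let $F(x,\tau)$ be a smooth solution of $iF_\tau+F_{xx}=0$ that decays rapidly, with all derivatives, as $x\to+\infty$, locally uniformly in $\tau$. For $y\ge0$ consider
\begin{equation}\label{glm}
B(y)=F(x+y)+\int_0^\infty F(x+y+z)A(z)\,dz,\qquad
A(y)=\sigma\int_0^\infty\overline{F(x+y+z)}\,B(z)\,dz .
\end{equation}
Let $K$ be the operator on $L^2(0,\infty)$ with kernel $F(x+y+z)$, and let $f(y)=F(x+y)$. The system reads $B=f+KA$, $A=\sigma K^*B$. It has a unique solution wherever $1-\sigma KK^*$ is invertible. Define $u=B|_{y=0}$ and $V=2\sigma|u|^2$.

Differentiation and an integration by parts show that $D=B_x-B_y$ obeys
\[
D=KA_x,\qquad A_x=-\sigma u\bar f+\sigma K^*D .
\]
We compare this with the complex conjugate of Eq.~(\ref{glm}) and use uniqueness to get
\begin{equation}\label{idx}
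A_x=-\sigma u\bar B,\qquad B_x-B_y=-u\bar A .
\end{equation}
In particular, $-2A_x|_{y=0}=V$. In the same way, $D_1=iB_\tau+B_{xx}$ and $D_2=iA_\tau+A_{xx}-2A_{xy}$ obey $D_1=Vf+KD_2$ and $D_2=\sigma K^*D_1$. Hence
\begin{equation}\label{idt}
iB_\tau+B_{xx}=VB,\qquad iA_\tau+A_{xx}-2A_{xy}=VA .
\end{equation}
At $y=0$, the first equation says that $u$ solves Eq.~(\ref{nls}).

Now choose an aperture $\rho(k)$ and set
\begin{equation}\label{F}
F=\frac1{2\pi}\int\rho(k)\,e^{i(k^3/3+kx-k^2\tau)}dk=e^{i\Theta}\mathcal F,\qquad
\mathcal F(s,\tau)=\frac1{2\pi}\int\rho(\tau+p)\,e^{i(p^3/3+ps)}dp .
\end{equation}
The substitution $B\to e^{i\Theta+i\tau y}B$, $A\to e^{-i\tau y}A$ removes the phase from Eq.~(\ref{glm}). Therefore
\begin{equation}\label{w}
w(s,\tau)=\mathcal F(s,\tau)+\sigma\int_0^\infty f(z)\left[K^*(1-\sigma KK^*)^{-1}f\right](z)\,dz,
\end{equation}
where $f$ and $K$ are now formed from $\mathcal F(s+\cdot\,,\tau)$.

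For constant $\rho=\kappa$ we have $\mathcal F=\kappa\,{\rm Ai}$. Then $w$ is real, independent of $\tau$ and asymptotic to $\kappa\,{\rm Ai}$, so $w=q$ \cite{as}. By the analytic Fredholm theorem, the inverse in Eq.~(\ref{w}) is in this case meromorphic in $s$ for every $\kappa$.

For a decaying aperture we use a standard theorem of inverse scattering \cite{ft,bc}. If $\rho$ is a Schwartz function, with $|\rho|<1$ when $\sigma=1$, then Eq.~(\ref{glm}) is uniquely solvable everywhere. The resulting $u$ is a Schwartz solution that contains no solitons, and
\begin{equation}\label{trace}
M=-\frac{\sigma}{2\pi}\int\ln\left(1-\sigma|\rho(k)|^2\right)dk .
\end{equation}
Thus the aperture acts on the reflection coefficient of the wave.

\medskip
\emph{Proof of (i) and (ii).} Take $s_1$ with $W\subset[s_1,\infty)$, and define
\[
\|\mathcal F\|_*=\sup_{s\ge s_1}e^s\left(|\mathcal F|+|\mathcal F_s|\right).
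\]
For $s\ge s_1$, this norm controls the $L^2$ norms of $f$ and $f_s$ and the Hilbert--Schmidt norms of $K$ and $K_s$.

The operator with kernel ${\rm Ai}(s+y+z)$ has norm less than one. Indeed, it is compact, and it becomes an isometry if $y$ ranges over the whole line. A function attaining norm one would thus have a nonzero entire image that vanishes for $y<0$, which is impossible. The norm does not increase with $s$, since increasing $s$ compresses the operator. So if $\sigma\kappa^2\le1$, the inverse in Eq.~(\ref{w}) is bounded at $\mathcal F=\kappa\,{\rm Ai}$, uniformly in $s\ge s_1$. The resolvent identity then gives
\begin{equation}\label{lip}
\sup_{s\ge s_1}\left(|w-q|+|w_s-q'|\right)\le C\,\|\mathcal F-\kappa\,{\rm Ai}\|_*
\end{equation}
whenever the right side is small enough.

For $g_0<g_c$ we choose the flat aperture
\begin{equation}\label{ap}
\rho(k)=\frac{\kappa}{\sqrt\pi}\int_{-d}^{T+d}e^{-(k-k')^2}dk',\qquad d\ge1 .
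\end{equation}
Move the contour for $\mathcal F$, and for the Airy integral, to $p=\xi+i$. There $|e^{i(p^3/3+ps)}|=e^{1/3-\xi^2-s}$. For $0\le\tau\le T$ we also have
\[
|\rho(\tau+p)-\kappa|\le\frac{e\kappa}{\sqrt\pi}\int_{|k'|>d}e^{-(\xi-k')^2}dk' .
\]
Since $\int(1+|\xi|)e^{-\xi^2-(\xi-k')^2}d\xi\le C(1+|k'|)e^{-k'^2/2}$, it follows that
\begin{equation}\label{err}
\|\mathcal F(\cdot,\tau)-\kappa\,{\rm Ai}\|_*\le Ce^{-d^2/2},\qquad 0\le\tau\le T .
\end{equation}
By Eq.~(\ref{lip}), the solution has accuracy $\delta$ if $d^2=2\ln(C/\delta)$ with $C$ large enough. It also reproduces the phase of the ideal wave. Because $0<\rho<\kappa$ and $\rho$ has Gaussian tails outside $[-d,T+d]$, Eq.~(\ref{trace}) gives $2\pi M\le\mu_*(T+2d)+C$. This proves (i).

For $g_0=g_c$, replace $\kappa=1$ in Eq.~(\ref{ap}) by $\kappa'=1-e^{-d^2/2}$. The estimate (\ref{err}) still holds. By convexity,
\[
-\ln(1-\rho^2)\le-\frac{\rho}{\kappa'}\ln(1-\kappa'^2)\le\frac{\rho}{\kappa'}\,\frac{d^2}{2}.
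\]
Hence $2\pi M\le(T+2d)\,d^2/2$, which proves (ii).

The same estimates give the interacting counterpart of the finite-energy Airy beam of Ref.~\cite{siv1}. Take $g_0<g_c$ and $\rho=\kappa e^{-\epsilon k^2}$ with small $\epsilon$. Then $|\rho'|\le C\sqrt\epsilon$ for $|{\rm Im}\,k|\le1$, so $\|\mathcal F-\rho(\tau){\rm Ai}\|_*\le C\sqrt\epsilon$. The bound (\ref{lip}) is uniform for amplitudes between $0$ and $\kappa$. Thus, for $s\ge s_1$ and all $\tau$, the exact solution stays within $C\sqrt\epsilon$ of the Painlev\'e profile with amplitude $\kappa e^{-\epsilon\tau^2}$.

\medskip
We now turn to (iii) and (iv), which concern arbitrary condensates. Equation (\ref{nls}) preserves the Schwartz class, and its solutions depend continuously on the data in $C([0,T];H^1)$ \cite{ft,caz}. After halving $\delta$, it is therefore enough to treat Schwartz solutions. Shrinking $W$ only weakens condition (\ref{acc}). So we may assume that $q$ has no zero in $W$, and that Eq.~(\ref{glm}) for the ideal wave is uniquely solvable for all $s\in W$. The proof has five steps.

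\medskip
\emph{Step 1: A sum rule for the atom number.} The Lax pair of Eq.~(\ref{nls}) is
\begin{equation}\label{lax}
\Phi_x=\begin{pmatrix}0&\bar u\\ \sigma u&ik\end{pmatrix}\Phi,\qquad
i\Phi_\tau=\begin{pmatrix}-\sigma|u|^2&\bar u_x-ik\bar u\\ -\sigma(u_x+iku)&k^2+\sigma|u|^2\end{pmatrix}\Phi .
\end{equation}
We use the following standard facts for a Schwartz solution $u$ \cite{ft}. For ${\rm Im}\,k>0$, the two equations have a common solution, analytic in $k$, that tends to $(1,0)$ as $x\to-\infty$. This Jost solution tends to $(a(k),0)$ as $x\to+\infty$. The function $a$ is analytic and independent of $\tau$, and $a(i\eta)=1+\sigma M/\eta+O(\eta^{-2})$ as $\eta\to\infty$.

Put $Q(\Phi)=|\Phi_1|^2-\sigma|\Phi_2|^2$. The first equation in (\ref{lax}) gives $Q_x=2\sigma\,{\rm Im}\,k\,|\Phi_2|^2$. At every point $(x,\tau)$, the Jost solution therefore satisfies
\begin{equation}\label{mono}
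0\le\sigma\ln Q(\Phi)\le\mu(k),\qquad \mu(k)\equiv\sigma\ln|a(k)|^2 .
\end{equation}
The nonnegative function $\mu$ is harmonic for $\sigma=1$. For $\sigma=-1$ it is superharmonic, so solitons are allowed. In both cases it dominates the Poisson integral of its values on a horizontal line:
\[
\mu(i\eta+ib)\ge\frac1\pi\int\frac{b\,\mu(\xi+i\eta)}{\xi^2+b^2}\,d\xi,\qquad \eta,b>0 .
\]
Multiplying by $b$ and letting $b\to\infty$, we obtain
\begin{equation}\label{sum}
\int_{-\infty}^\infty\mu(\xi+i\eta)\,d\xi\le2\pi M\qquad\text{for every }\eta>0 .
\end{equation}
We shall show that following the ideal wave near the time $\tau_0$ forces $\mu(\tau_0+i\eta)$ to be at least nearly $\mu_*$.

\medskip
\emph{Step 2: The density fixes the phase.} Fix $\tau_1>0$. Let $u_n$ be Schwartz solutions with accuracies $\delta_n\to0$ throughout $|\tau|\le\tau_1$. We assume no bound on their norms or energies. We claim that, after multiplication by constant phase factors,
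\begin{equation}\label{conv}
w_n\to q,\qquad \partial_sw_n\to q'\qquad\text{in }L^2_{\rm loc}\text{ of the interior of }W\times[-\tau_1,\tau_1].
\end{equation}

We drop the index $n$ where possible. For large $n$ we can write $w=\alpha e^{i\theta}$ on this rectangle, with smooth $\alpha>0$ and $\theta$. Here $\alpha\to|q|$ in $H^1(W)$, and hence in the maximum norm, uniformly in $\tau$. With $v=\theta_s$, Eq.~(\ref{frame}) gives
\begin{align}
2(\alpha^2v)_s&=-(\alpha^2)_\tau,\label{h1}\\
\theta_\tau+v^2&=(\alpha_s/\alpha)_s+(\alpha_s/\alpha)^2-s-2\sigma\alpha^2,\label{h2}\\
(\alpha^2v)_\tau+2(\alpha^2v^2)_s&=\left[\tfrac12(\alpha^2)_{ss}-2\alpha_s^2-\sigma\alpha^4\right]_s-\alpha^2 .\label{h3}
\end{align}
The right sides vanish for $\alpha=|q|$. By the convergence of $\alpha$, they tend to zero as distributions. For a real $\zeta\in C_c^\infty(-\tau_1,\tau_1)$, define four functions of $s$:
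\[
E=\int\zeta^2\alpha^2v^2d\tau,\quad \tilde E=\int\zeta^2v^2d\tau,\quad
J=\int(\zeta^2)'\alpha^2v\,d\tau,\quad \tilde J=\int(\zeta^2)'v\,d\tau .
\]
Equation (\ref{h1}), the $s$ derivative of Eq.~(\ref{h2}), and Eq.~(\ref{h3}) imply
\begin{equation}\label{three}
J'\to0,\qquad \tilde E'-\tilde J\to0,\qquad 2E'-J\to0
\end{equation}
as distributions in the interior of $W$. The uniform convergence of $\alpha$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{compare}
|\tilde E-E/q^2|\le o(1)\,E,\qquad|\tilde J-J/q^2|\le o(1)\sqrt E .
\end{equation}

Suppose that, for some test function $\phi(s)\ge0$, the numbers $b_n=\int\phi E\,ds$ stay above a positive constant along a subsequence. By Eq.~(\ref{three}), $(E/b_n)''\to0$. Hence $E/b_n-P_n\to0$ as distributions for some affine functions $P_n$. These are bounded. Otherwise a subsequence of $P_n/\|P_n\|$ would tend to a nonzero, nonnegative affine function whose integral against $\phi$ vanishes, which is impossible. Along a further subsequence, therefore, $E/b_n\to P$, where $P$ is affine and $\int\phi P\,ds=1$. Since $E\ge0$, the sequence $E/b_n$ is locally bounded in $L^1$.

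Equations (\ref{three}) and (\ref{compare}) now give
\[
J/b_n\to2P',\qquad \tilde E/b_n\to P/q^2,\qquad \tilde J/b_n\to2P'/q^2,
\]
and hence $(P/q^2)'=2P'/q^2$. This says that $Pq^2$ is a nonzero constant on $W$. By analytic continuation it is constant for all $s$, which contradicts the Airy decay of $q$. We conclude that $v\to0$ in $L^2_{\rm loc}$.

Finally, take a test function $\phi$ with $\int\phi\,ds=1$. By Eq.~(\ref{h2}), $\partial_\tau\int\phi\theta\,ds\to0$ in $L^1_{\rm loc}$. Together with the Poincar\'e inequality in $s$, this shows that $\theta$ minus a suitable constant tends to zero in $L^2_{\rm loc}$. Since $w_s=(\alpha_s+i\alpha v)e^{i\theta}$, the claim (\ref{conv}) follows. Constant phase factors do not change $a(k)$.

\medskip
\emph{Step 3: Lax solutions for the ideal wave.} Let $A$ and $B$ solve Eq.~(\ref{glm}) with $F=\kappa e^{i\Theta}{\rm Ai}(s)$, for $s\in W$. They decay faster than any exponential as $y\to+\infty$. Thus
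\[
\mathcal A(k)=1+\int_0^\infty A\,e^{iky}dy,\qquad \mathcal B(k)=\int_0^\infty B\,e^{-iky}dy
\]
are entire in $k$. We write $\mathcal A^\sharp(k)=\overline{\mathcal A(\bar k)}$, and likewise for other functions.

Given the first equation in (\ref{lax}), the second is equivalent to
\[
(-i\partial_\tau+\partial_x^2-2ik\partial_x-V)\Phi_1=0,\qquad(i\partial_\tau+\partial_x^2-V)\Phi_2=0 .
\]
Transforming Eqs.~(\ref{idx}) and (\ref{idt}) in $y$ therefore shows that $(\mathcal A^\sharp,-\sigma\mathcal B)$ solves Eq.~(\ref{lax}) with $u=U$. The Lax pair has the symmetry $\Phi\to e^{i(kx-k^2\tau)}(\sigma\Phi_2^\sharp,\Phi_1^\sharp)$. So $e^{i(kx-k^2\tau)}Y$ and $Z$ are also solutions, where
\begin{equation}\label{YZ}
Y=\begin{pmatrix}-\mathcal B^\sharp\\ \mathcal A\end{pmatrix},\qquad
Z=\begin{pmatrix}\mathcal A^\sharp\\-\sigma\mathcal B\end{pmatrix}+\sigma RY,\qquad
R=\kappa e^{i(k^3/3+kx-k^2\tau)} .
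\end{equation}
The determinant $\det(Z,Y)=\mathcal A\mathcal A^\sharp-\sigma\mathcal B\mathcal B^\sharp$ is meromorphic in $x$ and has zero $x$ derivative. It tends to one as $x\to+\infty$, so it equals one. For real $k$, expanding $Q(Z)$ then gives
\begin{equation}\label{QZ}
Q(Z)=(1-\sigma|R|^2)(|\mathcal A|^2-\sigma|\mathcal B|^2)=1-\sigma\kappa^2 .
\end{equation}

The vector $Y$ is bounded for ${\rm Im}\,k\ge0$, and $Y(\xi+i)\to(0,1)$ as $\xi\to\infty$. The vector $Z$ is bounded there too, although its two terms are not. To see this, extend $A$ and $B$ to $y<0$ by the right sides of Eq.~(\ref{glm}). The extensions are bounded because $F$ is bounded. The distributional Fourier transforms of $B$ and $\bar A$ on the whole line are $R\mathcal A$ and $\sigma R\mathcal B^\sharp$. On the real axis we therefore have
\begin{equation}\label{Zrep}
Z=\begin{pmatrix}1\\0\end{pmatrix}+\int_{-\infty}^0\begin{pmatrix}-\bar A(y)\\ \sigma B(y)\end{pmatrix}e^{-iky}dy
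\end{equation}
in the sense of distributions. For ${\rm Im}\,k>0$ the integral converges, and the right side is the Poisson integral of the bounded continuous function $Z|_{\mathbb R}$. It is thus a bounded analytic function with the same boundary values as $Z$, so it equals $Z$. Equation (\ref{Zrep}) also shows that
\begin{equation}\label{Zinf}
Q(Z(i\eta))=1+O(1/\eta)\qquad(\eta\to\infty),
\end{equation}
uniformly for $x\in W$ at $\tau=0$.

\medskip
\emph{Step 4: The limit of the Jost solutions.} Return to the sequence of Step 2. By Eq.~(\ref{conv}) and Fubini's theorem, there are a subsequence, a point $x_0\in W$ and a time $\tau_2>0$ with the following property. On the segment $x=x_0$, $0\le\tau\le\tau_2$, we have $s\in W$, and $u_n\to U$ and $\partial_xu_n\to U_x$ in $L^2(d\tau)$. We work on this segment. The coefficients of the second equation in (\ref{lax}) converge in $L^1(d\tau)$. By Gronwall's inequality, its fundamental matrices converge for each $k$.

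Let $\Phi^{(n)}(\tau;k)$ be the Jost solution of $u_n$. Put $\nu_n=1$ if $\sigma=-1$, and $\nu_n=1/\Phi^{(n)}_1(0;k)$ if $\sigma=1$. By Eq.~(\ref{mono}), the function $\nu_n$ and both components of $\nu_n\Phi^{(n)}(0;k)$ are analytic and bounded by one for ${\rm Im}\,k>0$. Montel's theorem gives a subsequence along which they converge. Thus $\nu_n\to\nu$ and $\nu_n\Phi^{(n)}(\tau)\to\Phi(\tau)$, where $\Phi$ solves the second Lax equation for $U$. Hence
\begin{equation}\label{dec}
\Phi(\tau)=\gamma(k)Z(\tau)+\beta(k)e^{-ik^2\tau}Y(\tau).
\end{equation}
The coefficients $\gamma=\det(\Phi,Y)|_{\tau=0}$ and $\beta=\det(Z,\Phi)|_{\tau=0}$ are bounded and analytic for ${\rm Im}\,k>0$.

For either sign of $\sigma$, Eq.~(\ref{mono}) implies $|\Phi_2|\le1+|\Phi_1|$ at $\tau=\tau_2$. Inserting Eq.~(\ref{dec}), we find
\[
|\beta e^{-ik^2\tau_2}|\left(|Y_2|-|Y_1|\right)\le1+|\gamma|\left(|Z_1|+|Z_2|\right).
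\]
It follows that $\beta(\xi+i)=O(e^{-2\tau_2\xi})$ as $\xi\to+\infty$, and so
\[
\int_{-\infty}^\infty\frac{\ln|\beta(\xi+i)|}{1+\xi^2}\,d\xi=-\infty .
\]
A bounded analytic function in a half plane with this property vanishes identically \cite{koosis}. Therefore $\Phi=\gamma Z$. We now set $\tau=0$ and treat the two signs in turn.

For attraction, Eq.~(\ref{mono}) gives $|\gamma|^2Q(Z)\le1$. By Eq.~(\ref{QZ}), the upper limit of $|\gamma|^2$ at each real point is at most $(1+\kappa^2)^{-1}$. The Phragm\'en--Lindel\"of principle extends this bound to the half plane. Using Eq.~(\ref{mono}) again, we get
\begin{equation}\label{att}
\limsup_n e^{-\mu_n(k)}\le\lim_nQ(\Phi^{(n)})=|\gamma|^2Q(Z)\le\frac{Q(Z)}{1+\kappa^2} .
\end{equation}

For repulsion, $Q(\Phi^{(n)})\ge1$ gives $|\nu|^2\le|\gamma|^2Q(Z)$, and our normalization gives $\gamma Z_1=1$. Thus
\begin{equation}\label{cone}
|\nu Z_1|^2\le Q(Z),\qquad{\rm Im}\,k>0 .
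\end{equation}
At the real axis the right side tends to $1-\kappa^2$. This is a contradiction if $\kappa>1$, so \emph{for $g_0>g_c$ no sequence $u_n$ as in Step 2 exists}. If $\kappa\le1$, the Phragm\'en--Lindel\"of principle gives $|\nu Z_1|^2\le1-\kappa^2$ throughout the half plane. Wherever $Q(Z)>0$, we obtain
\begin{equation}\label{rep}
\limsup_n e^{-\mu_n(k)}\le\lim_n\frac{|\nu_n|^2}{Q(\nu_n\Phi^{(n)})}=\frac{|\nu Z_1|^2}{Q(Z)}\le\frac{1-\kappa^2}{Q(Z)} .
\end{equation}

Now let $g_0\le g_c$ and fix $\mu_1<\mu_*$. By Eq.~(\ref{Zinf}), we can choose $\eta$, independently of the sequence and of $x_0$, so that $Q(Z(i\eta))>0$ and the right side of Eq.~(\ref{att}) or (\ref{rep}) at $k=i\eta$ is less than $e^{-\mu_1}$. Then every sequence as in Step 2 has a subsequence with $\mu_n(i\eta)>\mu_1$. Consequently, for each $\tau_1>0$ there is a $\delta>0$ such that
\begin{equation}\label{local}
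\text{accuracy $\delta$ throughout }|\tau|\le\tau_1\quad\Longrightarrow\quad\mu(i\eta)\ge\mu_1 .
\end{equation}
Otherwise, counterexamples with $\delta=1/n$ would form a sequence with no such subsequence.

\medskip
\emph{Step 5: Summation along the trajectory.} For any $\tau_0$, the function
\[
\tilde u(x,\tau)=e^{-i(\tau_0x+\tau_0^2\tau)}\,u(x+2\tau_0\tau+\tau_0^2,\ \tau+\tau_0)
\]
solves Eq.~(\ref{nls}). It satisfies $|\tilde w(s,\tau)|=|w(s,\tau+\tau_0)|$, and the first Lax equation gives $\tilde a(k)=a(k+\tau_0)$. For $g_0>g_c$, the choice $\tau_0=\tau_1=T/2$ and the conclusion drawn from Eq.~(\ref{cone}) prove (iv).

For $g_0\le g_c$, suppose that $u$ has the accuracy required in (\ref{local}) throughout $[0,T]$. Applying (\ref{local}) to $\tilde u$ gives $\mu(\tau_0+i\eta)\ge\mu_1$ for $\tau_1\le\tau_0\le T-\tau_1$. The sum rule (\ref{sum}) then yields
\begin{equation}\label{low}
2\pi M\ge\mu_1(T-2\tau_1).
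\end{equation}
Given $0<c<\mu_*/2\pi$, choose $\mu_1$ strictly between $2\pi c$ and $\mu_*$. Put $T_0=(2c)^{-1}\int_Wq^2ds$, and take $\tau_1$ so small that $\mu_1(1-2\tau_1/T_0)\ge2\pi c$. For $T\ge T_0$, Eq.~(\ref{low}) gives $M\ge cT$. For $T<T_0$ and small $\delta$, the atoms in the window already give $M\ge\frac12\int_Wq^2ds\ge cT$. This proves (iii).

\medskip
In summary, we have constructed exact self-accelerating matter waves with finitely many atoms in a time dependent harmonic trap. Below the critical repulsion, the least number of atoms is given to leading order by Eq.~(\ref{main}), and a flat aperture on the reflection coefficient attains it. We have also shown that a finite condensate can reproduce the wave locally to arbitrary accuracy if and only if $g_0\le g_c$. These results hold within the GP equation under the condition (\ref{scale}). Our lower bound rests on compactness and does not give an explicit value of $\delta$ in (iii) or (iv). It remains open whether the factor $\ln(1/\delta)$ in (ii) is optimal at the critical point.

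\end{document}
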